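\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ssym}{\sigma_{\operatorname{sym}}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Super-diffusion in Multi-scale Incompressible Flows:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Owhadi proved that passive tracers in a steady incompressible flow with infinitely many periodic scales separate to a distance $r$ in a time $r^{2-\nu}$, $\nu>0$, provided that an associated sequence of renormalized conductivities does not degenerate and that the ratios between scales are large enough. We give a short proof of this theorem. On a convex domain, replacing the smallest eddies by their effective conductivity changes the logarithm of the mean exit time by a small amount. This follows from one duality identity and the positivity of the exit time. The theorem is then a telescoping sum, which is the same for any number of tracers. The error in the exponent $\nu$ is linear in the small parameter of the model, where the original proof gives its square root.
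\end{abstract}

\section{Introduction}
A scalar $c$ carried by a steady incompressible velocity field $b$ on $\R^d$, $d\geq2$, with molecular conductivity $\kappa>0$, obeys
\[
\partial_t c+b\cdot\nabla c=\kappa\Delta c .
\]
Owhadi \cite{Ow} considered fields $b$ that superpose infinitely many periodic flows, with bounded ratios between successive periods. He attached to such a field a sequence of matrices, its \emph{renormalization core}. His main theorem \cite[Theorems 4.13, 4.15, 4.17]{Ow} says that if this sequence is stable and the ratios are large enough, then the exit time of a tracer from a ball of radius $r$, and the time two tracers need to separate to a distance $r$, behave like $r^{2-\nu}$. It also identifies $\nu>0$ up to a small relative error. (All numbers refer to the arXiv version of \cite{Ow}.)

We keep Owhadi's plan, which is to replace the eddies by their effective conductivity one scale at a time. What changes is the basic step, Theorem \ref{two}. It rests on three observations.
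\begin{enumerate}
\item If the exit time is paired with the solution of the \emph{adjoint} averaged problem, the larger scales cancel. This gives an exact formula for the error, in the given flow and the given domain.
\item The corrector term in this formula does not vanish on the boundary. But it has a majorant that does not oscillate, and since exit times are nonnegative it can be replaced by this majorant.
\item A single test function bounds the source term of the equation by the energy of its solution. The error is therefore purely multiplicative.
\end{enumerate}
As a result, most of the apparatus of \cite[Section 5.4]{Ow} is not needed: the variational formula for exit times, the averaging over relative translations of the scales, the displacements of the domain that undo this averaging, the estimates of boundary integrals, and the induction on additive errors. We quote two classical elliptic estimates, Lemmas \ref{cor} and \ref{kad}. Neither involves more than one scale, and the original proof uses versions of both. Our proofs use no result of \cite{Ow}.

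\section{The Model}
For a matrix field $E$ let $(\nabla\cdot E)_i=\sum_j\partial_jE_{ij}$. A tracer is a solution of
\begin{equation}\label{sde}
dy_t=\sqrt{2\kappa}\,d\omega_t+\nabla\cdot\Gamma(y_t)\,dt,
\qquad
\Gamma(x)=\sum_{k=0}^\infty\gamma_kE^k(x/R_k),
\end{equation}
where $\omega$ is a standard Brownian motion in $\R^d$. The hypotheses are those of the super-diffusion theorems of \cite{Ow}.
\begin{enumerate}
\item[\bf I] \underline{The eddies.} Each $E^k$ is a skew-symmetric matrix field on $\T^d=\R^d/\Z^d$ with $E^k(0)=0$. The supremum $K_1$ of the Lipschitz constants of all the entries $E^k_{ij}$ is finite. The supremum of their oscillations is denoted by $K_0$.
\item[\bf II] \underline{The scales.} $R_0=1$, and the infimum $\rho_{\min}$ and supremum $\rho_{\max}$ of the ratios $R_{k+1}/R_k$ satisfy $2\leq\rho_{\min}\leq\rho_{\max}<\infty$.
\item[\bf III] \underline{The flow rates.} $\gamma_0=1$, and the infimum $\gamma_{\min}$ and supremum $\gamma_{\max}$ of the ratios $\gamma_{k+1}/\gamma_k$ satisfy $1<\gamma_{\min}\leq\gamma_{\max}<\rho_{\min}$.
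\end{enumerate}
The small parameter of the model is
\[
\theta:=\gamma_{\max}/\rho_{\min}<1 .
\]
Since $\gamma_k/R_k\leq\theta^k$, the drift is bounded, and \eqref{sde} has a solution that is unique in law. Several tracers always share the same drift and have independent Brownian motions.

\section{A reminder on eddy conductivities and exit times}
Here the dimension is called $D$; for $N$ tracers it will be $Nd$. The operator norm of a matrix $a$ is written $|a|$.

\paragraph{Eddy conductivity.}
Let $a$ be a constant symmetric positive definite matrix, $P$ a bounded skew-symmetric matrix field on $\T^D$, and $p=a+P$. The correctors $\chi_j\in H^1(\T^D)$, of mean zero, and the homogenized matrix $\bar p$ are defined by
\[
\operatorname{div}\big(p(e_j+\nabla\chi_j)\big)=0,
\qquad
\bar p\,e_j=\int_{\T^D}p(e_j+\nabla\chi_j).
\]
The eddy conductivity $\ssym(a,P)$ is the symmetric part of $\bar p$. It is homogeneous of degree one in $(a,P)$. For $\xi\in\R^D$, testing the cell problem with $\chi_\xi=\sum_j\xi_j\chi_j$ gives
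\[
\xi\cdot\bar p\,\xi-\xi\cdot a\xi=\int_{\T^D}\nabla\chi_\xi\cdot a\nabla\chi_\xi=-\int_{\T^D}\nabla\chi_\xi\cdot P\xi .
\]
Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{enh}
a\leq\ssym(a,P)\leq a+\frac{\|P\|_\infty^2}{\lambda_{\min}(a)}\,I .
\end{equation}

\begin{Lemma}[{see \cite[Remark 2.1]{KLS}}]\label{cor}
Suppose that $a\geq I$ and $|a|+\|P\|_\infty\leq M$. There are skew-symmetric matrix fields $S_j\in H^1(\T^D)$ such that
\[
p(e_j+\nabla\chi_j)=\bar p\,e_j+\nabla\cdot S_j,
\qquad
\|\chi_j\|_\infty+\|S_j\|_\infty\leq C(D,M).
\]
If $P$ is Lipschitz, then $\chi_j$ and $S_j$ are $C^1$.
\end{Lemma}

We recall the reason. The field $q=p(e_j+\nabla\chi_j)-\bar p\,e_j$ has zero mean and zero divergence, so one can take $(S_j)_{ik}=\Delta^{-1}(\partial_kq_i-\partial_iq_k)$. The De Giorgi--Nash theorem bounds $\chi_j$ in some H\"older space $C^\alpha$. Caccioppoli's inequality then gives $\int_{B(x,t)}|q|\leq Ct^{D-1+\alpha}$ for $t\leq1$. This bounds $S_j$, because the kernel of $\nabla\Delta^{-1}$ is $O(|x|^{1-D})$. The last assertion is Schauder's theorem.

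\paragraph{Mean exit times.}
Let $\Omega\subset\R^D$ be bounded, open and convex. We write $\av{f}$ for the average of $f$ over $\Omega$ and put $\|f\|=\av{|f|^2}^{1/2}$, Hessians being measured in the Hilbert--Schmidt norm. If $S$ is skew-symmetric and Lipschitz, then
\begin{equation}\label{ibp}
\av{\nabla u\cdot S\nabla z}=-\av{z\,(\nabla\cdot S)\cdot\nabla u}
\qquad\text{for }u\in H^1_0(\Omega),\ z\in H^1(\Omega).
\end{equation}
For $u\in C^\infty_c(\Omega)$ this is an integration by parts, and the general case follows by density.

Let $m$ be a bounded matrix field on $\Omega$ whose symmetric part is the constant matrix $a$. Let $u_m\in H^1_0(\Omega)$ be the Lax--Milgram solution of
\begin{equation}\label{weak}
\av{\nabla u_m\cdot m\nabla\phi}=\av{\phi}\qquad\text{for all }\phi\in H^1_0(\Omega),
\end{equation}
and put
\[
T(m):=\av{u_m}=\av{\nabla u_m\cdot a\nabla u_m}>0 .
\]
Testing with the negative part of $u_m$ shows that $u_m\geq0$. The transpose $m^t$ satisfies $T(m^t)=T(m)$, since both numbers equal $\av{\nabla u_m\cdot m\nabla u_{m^t}}$. By \eqref{ibp}, adding a constant skew-symmetric matrix to $m$ does not change $u_m$. For $m=\kappa I+\Gamma$, equation \eqref{weak} reads $\kappa\Delta u_m+(\nabla\cdot\Gamma)\cdot\nabla u_m=-1$. Thus $T(\kappa I+\Gamma)$ is the mean exit time from $\Omega$ of a tracer started uniformly in $\Omega$.

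\begin{Lemma}[{Kadlec \cite{Ka}; see also \cite[Sections 3.1, 3.2]{Gri}}]\label{kad}
Let $\Omega$ be bounded, open and convex, and let $a\geq I$. If $v\in H^1_0(\Omega)$ and $-\operatorname{div}(a\nabla v)=g\in L^2(\Omega)$, then $v\in H^2(\Omega)$ and $\|\nabla^2v\|\leq\|g\|$.
\end{Lemma}

This is usually stated for $a=I$. The substitution $x=a^{1/2}y$ preserves convexity and gives $\|a^{1/2}(\nabla^2v)\,a^{1/2}\|\leq\|g\|$, which implies the form above.

\section{Main results}
\subsection{Averaging with two scales}
Let $a$ and $P$ be as in the previous section, and let $\mu,M>0$ satisfy
\begin{equation}\label{ell}
a\geq\mu I,\qquad |a|+\|P\|_\infty\leq M\mu .
\end{equation}
The next theorem, proved in Subsection \ref{ptwo}, is the basic step.

\begin{Theorem}\label{two}
Let $\Omega$ be a bounded convex open set containing the ball $B(0,s)$. Suppose that $P$ is Lipschitz, and let $K$ be a Lipschitz skew-symmetric matrix field on $\Omega$. Then for every $R>0$
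\[
\left|\ln\frac{T\big(a+P(\cdot/R)+K\big)}{T\big(\ssym(a,P)+K\big)}\right|
\leq C(D,M)\Big(\frac Rs+\frac{R\,\|\nabla\cdot K\|_\infty}{\mu}\Big).
\]
\end{Theorem}

The last term is the P\'eclet number of the large eddies, measured over one period of the small ones. Neither the size of $K$ nor the diameter of $\Omega$ enters.

The same identity also gives the corresponding estimate for eddy conductivities. It is not needed for super-diffusion, and is proved in Subsection \ref{pcond}.

\begin{Proposition}\label{cond}
Assume \eqref{ell}, with $P$ merely bounded. Let $K$ be a skew-symmetric matrix field on $\T^D$ whose entries have $\alpha$-H\"older seminorm at most $\|K\|_\alpha$, $0<\alpha\leq1$. Let $1/R$ be a positive integer and $\eta=R^\alpha\|K\|_\alpha/\mu$. Then, with $C=C(D,M)$,
\[
(1+C\eta)^{-2}\ssym\big(\ssym(a,P),K\big)\leq\ssym\big(a,P(\cdot/R)+K\big)\leq(1+C\eta)^{2}\ssym\big(\ssym(a,P),K\big).
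\]
\end{Proposition}

This implies \cite[Theorem 4.1]{Ow}. It is the sharper form announced without proof at the start of \cite[Section 5.1]{Ow}.

\subsection{The renormalization core}
\begin{Definition}[Owhadi]
The \emph{renormalization core} is the sequence
\[
A^0=\kappa I,\qquad A^{k+1}=\frac{\gamma_k}{\gamma_{k+1}}\,\ssym(A^k,E^k).
\]
It is \emph{stable} if $\lambda:=\inf_k\lambda_{\min}(A^k)>0$.
\end{Definition}

The number $\lambda$ is called $\lambda^-_\infty$ in \cite{Ow}. Each $A^k$ is positive definite, so stability is equivalent to $\liminf_k\lambda_{\min}(A^k)>0$. For a stable core and $N\geq1$ tracers we put
\begin{equation}\label{Q}
\Lambda:=\frac{(1+K_0)^2(1-1/\gamma_{\min})^{-1}+\kappa}{\lambda},
\qquad
Q:=\frac{F(Nd,\Lambda)\,(1+K_1)}{(\ln\gamma_{\min})^2}.
\end{equation}
Here $F$ is a universal finite function, increasing in both arguments, which is chosen in Subsection \ref{psuper}.

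\subsection{Super-diffusion}
In the next three theorems we assume that {\bf I}, {\bf II} and {\bf III} hold, that the core is stable, and that $\rho_{\min}>Q\gamma_{\max}$, that is, $Q\theta<1$. They are proved together in Subsection \ref{psuper}. Let
\[
n(r):=\max\{k:R_k\leq r\},\qquad \nu_0:=\frac{\ln\gamma_{\min}}{\ln\rho_{\max}}>0 .
\]

\paragraph{Fast exit times.}
Let $N=1$. Let $\tau(r)$ be the exit time of the tracer from $B(0,r)$, and let $m_r$ be the uniform law on this ball.

\begin{Theorem}\label{exit}
For $r>R_1$ and $n=n(r)$ we have $\E_{m_r}[\tau(r)]=r^{2-\nu(r)}$, where
\begin{equation}\label{nu}
\nu(r)=\frac{\ln\gamma_{n}}{\ln r}\big(1+\epsilon(r)\big)+\frac{C(r)}{\ln r},
\qquad
|\epsilon(r)|\leq\frac{Q\theta}{20},
\end{equation}
and, with a constant $C_{Nd}$ depending only on $Nd$,
\begin{equation}\label{Cr}
|A^n|\leq e^{C(r)}\leq C_{Nd}\Big(|A^n|+\frac{\gamma_{\max}^2(1+K_0)^2}{\lambda}\Big).
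\end{equation}
In particular
\begin{equation}\label{part}
|C(r)|\leq C(Nd,K_0,\gamma_{\max},\gamma_{\min},\kappa)+|\ln\lambda|
\qquad\text{and}\qquad
\liminf_{r\to\infty}\nu(r)\geq0.95\,\nu_0 .
\end{equation}
\end{Theorem}

\begin{Remark}\label{compare}
This is \cite[Theorem 4.13]{Ow}, with the same form of $Q$, and with $Q\theta/20$ in place of the larger bound $\frac12(Q\theta)^{1/2}$ on $\epsilon(r)$. There is one correction. The constant in \eqref{part} is printed there as $C(d,K_0,\gamma_{\max})$. For large $r$ this makes no difference, because $C(r)$ can then be absorbed into $\epsilon(r)$, and the printed statement holds with $C(r)=0$. On the whole range $r>R_1$, the dependence on $\kappa$ and $\gamma_{\min}$ cannot be omitted; see Remark \ref{example}.
\end{Remark}

We know of no proof of Theorem \ref{exit} other than the original one. Multi-scale shear flows had been treated in \cite{BO}. For random flows, super-diffusion was obtained after averaging over the flow in \cite{KO}, and for typical realizations, with much more precise asymptotics, in \cite{ABK1,ABK2}. Iterated homogenization produces anomalous dissipation in specially constructed time-dependent flows \cite{AV,BSW}. Infinitely many periodic scales with summable amplitudes are homogenized in \cite{SXZ}. The hypotheses of these works do not cover the present model.

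The tools we use have their own history. Identity \eqref{flux} below is the classical computation with flux correctors \cite{JKO,KLS}, and duality is the usual route to errors of first order in the period \cite{Gr,Su}. The truncation in Lemma \ref{kato} is of the kind used for Kato's inequality up to the boundary \cite{BP}. Owhadi already exploits the sign of the normal derivative of the exit time, inside a boundary integral \cite[Lemma 5.15, Proposition 5.16]{Ow}. Our contribution is to combine these tools into the purely relative estimate of Theorem \ref{two}.

\paragraph{Fast mixing.}
Let $N\geq2$ and $l\geq r$. Let $\tau(r,l)$ be the exit time of $N$ tracers from
\[
B(0,r,l):=\big\{x=(x^1,\dots,x^N)\in(\R^d)^N:\ \max_{i,j}|x^i-x^j|<r,\ |x|<l\big\},
\]
and let $m_{r,l}$ be the uniform law on this set. For $N=2$ the next statement is \cite[Theorem 4.15]{Ow}, read as in Remark \ref{compare}.

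\begin{Theorem}\label{mix}
For $r>R_1$ the limit $\lim_{l\to\infty}\E_{m_{r,l}}[\tau(r,l)]$ exists and equals $r^{2-\nu(r)}$, for a function $\nu$ satisfying \eqref{nu}, \eqref{Cr} and \eqref{part}.
\end{Theorem}

\paragraph{Strong self-averaging.}
Fast exit and fast separation are typical events \cite[Theorem 4.17]{Ow}.

\begin{Theorem}\label{self}
With $\delta=0.9\,\nu_0$,
\[
\lim_{r\to\infty}\Pb_{m_r}\big[\tau(r)\leq r^{2-\delta}\big]=1,
\qquad
\lim_{r\to\infty}\lim_{l\to\infty}\Pb_{m_{r,l}}\big[\tau(r,l)\leq r^{2-\delta}\big]=1 .
\]
\end{Theorem}

\section{Proofs}
\subsection{Averaging with two scales: proof of Theorem \ref{two}}\label{ptwo}
In this subsection $\Omega\supset B(0,s)$ is bounded, open and convex. The first lemma gives rough bounds on mean exit times. It will be used again at the largest scale.

\begin{Lemma}\label{rough}
Let $T=T(a+P+K)$, where $a\geq\mu I$, the fields $P$ and $K$ are skew-symmetric, $P$ is bounded and $K$ is Lipschitz. Let $e$ be a unit eigenvector of $a$ for the eigenvalue $|a|$. Then
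\[
\frac{|a|^{1/2}}{\sup_{x\in\Omega}|e\cdot x|}\leq T^{-1/2}\leq(D+1)\Big(\frac{|a|^{1/2}}{s}+\frac{\|P\|_\infty}{s\,\mu^{1/2}}+\frac{\|\nabla\cdot K\|_\infty}{\mu^{1/2}}\Big).
\]
\end{Lemma}

\begin{proof}
Let $u=u_{a+P+K}$. The first inequality follows from
\[
T=-\av{(e\cdot x)\,e\cdot\nabla u}\leq\sup_\Omega|e\cdot x|\;(T/|a|)^{1/2}.
\]
For the second, let $\phi(x)=1-\inf\{t>0:x\in t\Omega\}$. Then $\phi\in H^1_0(\Omega)$, $0\leq\phi\leq1$, $|\nabla\phi|\leq1/s$, and $\av{\phi}=\int_0^1(1-t)^D\,dt=1/(D+1)$. By \eqref{weak} and \eqref{ibp},
\[
\av{\phi}=\av{\nabla u\cdot a\nabla\phi}+\av{\nabla u\cdot P\nabla\phi}-\av{\phi\,(\nabla\cdot K)\cdot\nabla u}.
\]
Apply the Cauchy--Schwarz inequality to each term, using $\mu\|\nabla u\|^2\leq\av{\nabla u\cdot a\nabla u}=T$.
\end{proof}

The second lemma allows us to test the equation of a nonnegative solution with a function $z$ that does not vanish on the boundary. The gradient of $z$ does not appear in the bound.

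\begin{Lemma}\label{kato}
Let $p$ be a bounded matrix field with nonnegative symmetric part, and let $f\in L^2(\Omega)$. Suppose that $0\leq u\in H^1_0(\Omega)$ satisfies $\av{\nabla u\cdot p\nabla\phi}=\av{f\phi}$ for all $\phi\in H^1_0(\Omega)$. If $z,h\in H^1(\Omega)$ and $|z|\leq h$, then
\[
|\av{\nabla u\cdot p\nabla z}|\leq2\|f\|\,\|h\|+\|p\|_\infty\|\nabla u\|\,\|\nabla h\| .
\]
\end{Lemma}

\begin{proof}
Let $0\leq\phi\in H^1(\Omega)$ and $t>0$. Test the equation with $\min(\phi,tu)\in H^1_0(\Omega)$. On the set $\{\phi\geq tu\}$ the integrand on the left is $t\nabla u\cdot p\nabla u\geq0$. Therefore
\[
\av{1_{\{\phi<tu\}}\nabla u\cdot p\nabla\phi}\leq\av{f\min(\phi,tu)}\leq\av{|f|\phi}.
\]
Let $t\to\infty$. Since $\nabla u=0$ almost everywhere on $\{u=0\}$, we get $\av{\nabla u\cdot p\nabla\phi}\leq\av{|f|\phi}$. The choices $\phi=h\pm z$ give
\[
\pm\av{\nabla u\cdot p\nabla z}\leq2\av{|f|h}-\av{\nabla u\cdot p\nabla h}.\qedhere
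\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Dividing $a$, $P$ and $K$ by $\mu$, we may assume that $\mu=1$. Constants $C$ depend only on $D$ and $M$. Put
\[
p=a+P(\cdot/R),\qquad \bar a=\ssym(a,P),\qquad b=\nabla\cdot K,\qquad \beta=1/s+\|b\|_\infty .
\]
By \eqref{enh}, $I\leq\bar a\leq CI$. Let $u=u_{p+K}$ and $v=u_{(\bar p+K)^t}$. The two numbers to be compared are $T:=\av{u}$ and $\bar T:=\av{v}=T(\bar a+K)$. Testing each equation with the solution of the other gives $T=\av{\nabla u\cdot(\bar p+K)\nabla v}$ and $\bar T=\av{\nabla u\cdot(p+K)\nabla v}$. The field $K$ cancels in the difference:
\begin{equation}\label{dual}
T-\bar T=\av{\nabla u\cdot(\bar p-p)\nabla v}.
\end{equation}

By \eqref{ibp}, the two equations can be written
\[
-\operatorname{div}(p^t\nabla u)=f:=1+b\cdot\nabla u,
\qquad
-\operatorname{div}(\bar a\nabla v)=1-b\cdot\nabla v .
\]
Lemma \ref{rough} gives $1\leq C\beta\,T^{1/2}$ and $1\leq C\beta\,\bar T^{1/2}$. Together with Lemma \ref{kad}, this yields
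\begin{equation}\label{apr}
\|\nabla u\|\leq T^{1/2},\qquad \|f\|\leq C\beta\,T^{1/2},\qquad
\|\nabla v\|\leq\bar T^{1/2},\qquad \|\nabla^2v\|\leq C\beta\,\bar T^{1/2}.
\end{equation}

From now on $\chi_j$ and $S_j$ denote the rescaled correctors $R\chi_j(\cdot/R)$ and $RS_j(\cdot/R)$. By Lemma \ref{cor} they are $C^1$, they are bounded by $CR$, and $(\bar p-p)e_j=p\nabla\chi_j-\nabla\cdot S_j$. For a vector field $G\in H^1(\Omega)$, the product rule and \eqref{ibp} therefore give
\begin{equation}\label{flux}
\av{\nabla u\cdot(\bar p-p)G}=\av{\nabla u\cdot p\nabla z}+\sum_j\av{\nabla u\cdot(S_j-\chi_jp)\nabla G_j},
\qquad z:=\sum_j\chi_jG_j .
\end{equation}
Take $G=\nabla v$. The sum is at most $CR\|\nabla u\|\,\|\nabla^2v\|$ in absolute value. To the first term on the right we apply Lemma \ref{kato} with the majorant $h=CR|\nabla v|$, which satisfies $\|\nabla h\|\leq CR\|\nabla^2v\|$. With \eqref{dual} and \eqref{apr} we obtain
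\[
|T-\bar T|\leq CR\big(\|f\|\,\|\nabla v\|+\|\nabla u\|\,\|\nabla^2v\|\big)\leq CR\beta\,(T\bar T)^{1/2}.
\]
The theorem follows, since $|\ln x|\leq|x^{1/2}-x^{-1/2}|$ for $x>0$.
\end{proof}

\subsection{Super-diffusion: proof of Theorems \ref{exit}, \ref{mix} and \ref{self}}\label{psuper}

\paragraph{Bounds on the core.}
Since $|E^k|\leq dK_0$, inequality \eqref{enh} gives
\begin{equation}\label{rec}
\gamma_{k+1}\lambda\leq\gamma_{k+1}|A^{k+1}|\leq\gamma_k\big(|A^k|+d^2K_0^2/\lambda\big).
\end{equation}
Summing over $k$, we find
\begin{equation}\label{core}
\lambda\leq|A^n|\leq\frac{\kappa}{\gamma_n}+\frac{d^2K_0^2}{\lambda(\gamma_{\min}-1)} .
\end{equation}
Put $M=3d^2\Lambda^2$, and note that $\Lambda\geq\max(1,1/\lambda)$. From \eqref{core} and then \eqref{rec},
\begin{equation}\label{M}
|A^k|+\|E^k\|_\infty\leq M\lambda\quad\text{for all }k,
\qquad \gamma_{\max}\leq M .
\end{equation}

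\paragraph{Several tracers as one.}
Let $D=Nd$. We identify a matrix field $E$ on $\R^d$ with the block diagonal field $\operatorname{diag}(E(x^1),\dots,E(x^N))$ on $\R^D$. Then $N$ tracers form a single solution of \eqref{sde} in $\R^D$. This identification preserves operator norms and eigenvalues. It also commutes with $\ssym$, because the correctors of the block field are the functions $\chi_j(x^i)$.

Let $\Omega=B(0,r)$ if $N=1$ and $\Omega=B(0,r,l)$ if $N\geq2$. This set is convex and contains $B(0,s)$ with $s=r/2$. Let $n=n(r)\geq1$ and
\[
\Gamma^k:=\sum_{j\geq k}\gamma_jE^j(\cdot/R_j),
\qquad
T_k:=T(\gamma_kA^k+\Gamma^k).
\]
The mean exit time to be estimated is $T_0$. Assume for the moment that $(1+K_1)\theta\leq\frac12$. Summing a geometric series gives
\begin{equation}\label{tail}
\|\nabla\cdot\Gamma^{k+1}\|_\infty\leq C_DK_1\theta\,\gamma_k/R_k .
\end{equation}

\paragraph{The scales below $r$.}
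For $k<n$, apply Theorem \ref{two} with
\[
a=\gamma_kA^k,\qquad P=\gamma_kE^k,\qquad R=R_k,\qquad K=\Gamma^{k+1},\qquad \mu=\gamma_k\lambda .
\]
Condition \eqref{ell} holds by \eqref{M}, and $\ssym(a,P)=\gamma_{k+1}A^{k+1}$. Using $R_k/r\leq\theta$, \eqref{tail} and $1/\lambda\leq\Lambda$, we get
\[
|\ln T_k-\ln T_{k+1}|\leq C_1(1+K_1)\theta .
\]
Here $C_1=C_1(D,\Lambda)\geq1$ can be taken increasing in both arguments. We choose $F=20M^2C_1$ in \eqref{Q}. Since $\ln\gamma_{\min}\leq M$ by \eqref{M},
\[
Q\geq20\,C_1(1+K_1)\max\big(1,1/\ln\gamma_{\min}\big).
\]
So the hypothesis $Q\theta<1$ does imply $(1+K_1)\theta\leq\frac12$. Summing over $k<n$ gives
\begin{equation}\label{tele}
|\ln T_0-\ln T_n|\leq\frac{Q\theta}{20}\,n\ln\gamma_{\min}\leq\frac{Q\theta}{20}\ln\gamma_n .
\end{equation}

\paragraph{The remaining scales.}
Apply Lemma \ref{rough} with $a=\gamma_nA^n$, $\mu=\gamma_n\lambda$, $P=\Gamma^n-\Gamma^{n+2}$ and $K=\Gamma^{n+2}$. We have $\|P\|_\infty\leq2dK_0\gamma_{n+1}$. Since $r<R_{n+1}$, \eqref{tail} gives $r\|\nabla\cdot K\|_\infty\leq C_D\gamma_{n+1}$. Let $e'\in\R^d$ be a unit eigenvector for the largest eigenvalue of $A^n$. Take $e=e'$ if $N=1$ and $e=(e',-e',0,\dots,0)/\sqrt2$ if $N\geq2$. In both cases $|e\cdot x|\leq r$ on $\Omega$. The lemma yields
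\begin{equation}\label{top}
|A^n|\leq\frac{r^2}{\gamma_nT_n}\leq C_D\Big(|A^n|+\frac{\gamma_{\max}^2(1+K_0)^2}{\lambda}\Big).
\end{equation}

\paragraph{Conclusion.}
Put $\epsilon(r)=\ln(T_n/T_0)/\ln\gamma_n$ and $C(r)=\ln\big(r^2/(\gamma_nT_n)\big)$. Then $T_0=r^{2-\nu(r)}$, and \eqref{tele} and \eqref{top} are the bounds \eqref{nu} and \eqref{Cr}. The statements \eqref{part} follow from \eqref{core} and from
\[
\frac{\ln\gamma_n}{\ln r}\geq\frac{n}{n+1}\,\nu_0 .
\]
This proves Theorem \ref{exit}. For $N\geq2$, the closed intervals to which $\epsilon(r)$ and $C(r)$ are confined do not depend on $l$, so the same bounds hold as $l\to\infty$. This is Theorem \ref{mix}. By Markov's inequality, the probability that the exit time exceeds $r^{2-\delta}$ is at most $r^{\delta-\nu(r)}$. This tends to $0$ as $r\to\infty$, uniformly in $l$, which is Theorem \ref{self}.

It remains only to check that the limits in $l$ exist. This is a qualitative matter and uses no averaging estimate.

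\paragraph{Existence of the limits in $l$.}
Fix $r$, and let $\tau$ be the exit time from the cylinder $Z=\{\max_{i,j}|x^i-x^j|<r\}$. The drift is bounded, so in each unit of time the noise forces an exit from $Z$ with a probability that is bounded below. Hence $\tau\geq\tau(r,l)$ has an exponential tail, uniformly in the starting point. By dominated convergence it suffices to show that $\Pb_{m_{r,l}}[\tau(r,l)>t]$ converges for each fixed $t$.

Let $\Sigma=Z\cap\{\sum_ix^i=0\}$, which is bounded. For $w\in\R^d$ let $\Phi(w)$ be the average of $\Pb_x[\tau>t]$ over $x\in\Sigma+(w,\dots,w)$. The probability of travelling a distance $l-|x|$ before time $t$ tends to zero uniformly as $l-|x|\to\infty$. So $\Pb_{m_{r,l}}[\tau(r,l)>t]$ differs by $o(1)$ from the average of $\Phi$ over the ball $\{|w|<l/\sqrt N\}$.

For $\xi$ in the compact group $(\T^d)^{\N}$, let $\Psi(\xi)$ be the probability that $\tau>t$ when the tracers start uniformly on $\Sigma$ and have the drift
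\[
b_\xi(y)=\sum_k\frac{\gamma_k}{R_k}(\nabla\cdot E^k)(\xi_k+y/R_k).
\]
Then $\Phi(w)=\Psi\big((w/R_k)_k\big)$. The drifts $b_\xi$ are uniformly bounded and depend continuously on $\xi$ in $L^2_{\rm loc}$. Their Girsanov densities on $[0,t]$ are therefore continuous in probability, hence in $L^1$ by Scheff\'e's lemma. Thus $\Psi$ is continuous. By the Stone--Weierstrass theorem, $\Phi$ is a uniform limit of linear combinations of exponentials $e^{i\zeta\cdot w}$, $\zeta\in\R^d$. Its averages over large balls therefore converge. \qed

\begin{Remark}\label{example}
Here is the example promised in Remark \ref{compare}. Let $d=2$ and $E^k_{12}=\sin(2\pi x_1)\sin(2\pi x_2)$ for all $k$. By symmetry $\ssym(\zeta I,E^k)=\zeta V(\zeta)I$, and $V>1$ is decreasing \cite{AM}. Put $\gamma=V(1)$. Let the first $j$ ratios $\gamma_{k+1}/\gamma_k$ equal $\gamma^{1/j}$ and all the others equal $\gamma$, so that $\gamma_j=\gamma_{\max}=\gamma$. Let either $j=1$ and $\kappa\to\infty$, or $\kappa=1$ and $j\to\infty$.

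We have $A^k=\zeta_kI$ with $\zeta_{k+1}\geq\zeta_kV(\zeta_k)/\gamma\geq\min(\zeta_k,1/\gamma)$, so $\lambda\geq1/\gamma$. Also $\lambda$ stays bounded above, by \eqref{core} with $n\to\infty$ in the first case and by $\lambda\leq\kappa$ in the second. On the other hand $\gamma\zeta_j=\kappa\prod_{k<j}V(\zeta_k)\geq\kappa V(\gamma\zeta_j)^j$, which forces $\zeta_j\to\infty$. For $\rho_{\min}$ large enough and $n(r)=j$, Theorem \ref{exit} gives $r^{-2}\E_{m_r}[\tau(r)]\leq1/\zeta_j\to0$. A bound on $|C(r)|-|\ln\lambda|$ that omitted $\kappa$ (first case) or $\gamma_{\min}$ (second case), with $|\epsilon(r)|\leq\frac12$, would keep this ratio away from $0$.
\end{Remark}

\subsection{Eddy conductivities: proof of Proposition \ref{cond}}\label{pcond}
Normalize $\mu=1$, keep the notation $p,\bar p,\bar a,\chi_j,S_j$ of the proof of Theorem \ref{two}, and take averages over $\T^D$. Fix $\xi\neq0$. Let $u,v\in\xi\cdot x+H^1(\T^D)$ solve
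\[
\operatorname{div}\big((p+K)^t\nabla u\big)=0,\qquad \operatorname{div}\big((\bar p+K)\nabla v\big)=0 .
\]
Homogenization commutes with transposition, so the two quadratic forms to be compared take at $\xi$ the values $T=\av{\nabla u\cdot a\nabla u}$ and $\bar T=\av{\nabla v\cdot\bar a\nabla v}$. Testing both equations with $u-v$ gives $\bar T-T=\av{\nabla u\cdot(\bar p-p)\nabla v}$.

In place of Lemma \ref{kad} we use a translation argument, as in \cite[Lemma 5.2]{Ow}. For $|y|\leq R$, subtract the equation of $v$ from its translate by $y$ and test with $v(\cdot+y)-v$. This gives $\|\nabla v(\cdot+y)-\nabla v\|\leq C\eta\|\nabla v\|$. Let $\varphi$ be a standard even mollifier supported in $B(0,R)$, and put $G=\varphi*\nabla v$ and $K'=\varphi*K$. Then
\[
\|G-\nabla v\|+R\|\nabla G\|\leq C\min(\eta,1)\|\nabla v\|,
\qquad
\|K-K'\|_\infty+R\|\nabla\cdot K'\|_\infty\leq C\eta .
\]
Since $|G|^2\leq\varphi*|\nabla v|^2$ and $\varphi*|\nabla\chi_j|^2\leq C$, the function $z=\sum_j\chi_jG_j$ satisfies $R^{-1}\|z\|+\|\nabla z\|\leq C\|\nabla v\|$. Identity \eqref{flux} holds on the torus, because $G$ is smooth and $\chi_j,S_j\in H^1\cap L^\infty$. Now $z$ is an admissible test function, so
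\[
\av{\nabla u\cdot p\nabla z}=-\av{\nabla u\cdot K\nabla z}
=\av{z\,(\nabla\cdot K')\cdot\nabla u}-\av{\nabla u\cdot(K-K')\nabla z}.
\]
These two terms, the sum in \eqref{flux}, and the error made in replacing $\nabla v$ by $G$ are each at most $C\eta\|\nabla u\|\,\|\nabla v\|$ in absolute value. Hence $|T-\bar T|\leq C\eta\,(T\bar T)^{1/2}$, and both $T/\bar T$ and $\bar T/T$ are at most $(1+C\eta)^2$. \qed

\begin{thebibliography}{ABK26}

\bibitem[ABK24]{ABK1}
S.~Armstrong, A.~Bou-Rabee and T.~Kuusi.
Superdiffusive central limit theorem for a Brownian particle in a critically-correlated incompressible random drift.
arXiv:2404.01115.

\bibitem[ABK26]{ABK2}
S.~Armstrong, A.~Bou-Rabee and T.~Kuusi.
Superdiffusion and anomalous regularization in self-similar random incompressible flows.
arXiv:2601.22142.

\bibitem[AV23]{AV}
S.~Armstrong and V.~Vicol.
Anomalous diffusion by fractal homogenization.
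arXiv:2305.05048.

\bibitem[AM91]{AM}
M.~Avellaneda and A.~J. Majda.
An integral representation and bounds on the effective diffusivity in passive advection by laminar and turbulent flows.
\emph{Comm. Math. Phys.} 138 (1991), 339--391.

\bibitem[BO02]{BO}
G.~Ben Arous and H.~Owhadi.
Super-diffusivity in a shear flow model from perpetual homogenization.
\emph{Comm. Math. Phys.} 227 (2002), 281--302.

\bibitem[BP08]{BP}
H.~Brezis and A.~C. Ponce.
Kato's inequality up to the boundary.
\emph{Commun. Contemp. Math.} 10 (2008), 1217--1241.

\bibitem[BSW26]{BSW}
J.~Burczak, L.~Sz\'ekelyhidi Jr. and B.~Wu.
Scalar anomalous dissipation and optimal regularity via iterated homogenization.
arXiv:2604.13912.

\bibitem[Gr06]{Gr}
G.~Griso.
Interior error estimate for periodic homogenization.
\emph{Anal. Appl.} 4 (2006), 61--79.

\bibitem[Gri85]{Gri}
P.~Grisvard.
\emph{Elliptic Problems in Nonsmooth Domains}.
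Pitman, 1985.

\bibitem[JKO94]{JKO}
V.~V. Jikov, S.~M. Kozlov and O.~A. Oleinik.
\emph{Homogenization of Differential Operators and Integral Functionals}.
Springer, 1994.

\bibitem[Ka64]{Ka}
J.~Kadlec.
On the regularity of the solution of the Poisson problem on a domain with boundary locally similar to the boundary of a convex open set (Russian).
\emph{Czechoslovak Math. J.} 14 (1964), 386--393.

\bibitem[KLS14]{KLS}
C.~E. Kenig, F.~Lin and Z.~Shen.
Periodic homogenization of Green and Neumann functions.
\emph{Comm. Pure Appl. Math.} 67 (2014), 1219--1262. Numbering as in arXiv:1201.1440.

\bibitem[KO02]{KO}
T.~Komorowski and S.~Olla.
On the superdiffusive behavior of passive tracer with a Gaussian drift.
\emph{J. Stat. Phys.} 108 (2002), 647--668.

\bibitem[Ow04]{Ow}
H.~Owhadi.
Averaging versus chaos in turbulent transport?
\emph{Comm. Math. Phys.} 247 (2004), 553--599. arXiv:math-ph/0402028.

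\bibitem[SXZ26]{SXZ}
Z.~Shen, Y.~Xu and J.~Zhuge.
Quantitative homogenization of elliptic equations with infinitely many scales.
arXiv:2605.02561.

\bibitem[Su13]{Su}
T.~A. Suslina.
Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error estimates.
\emph{Mathematika} 59 (2013), 463--476.

\end{thebibliography}

\end{document}
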